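\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{bt}}

\begin{document}

\title[Boundary twisting and long positive factorizations]
{A sharp twisting criterion for \\ arbitrarily long positive factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a surface of genus at least two with connected boundary, every mapping class with fractional Dehn twist coefficient greater than one is a product of positive Dehn twists, and that the number of twists can be taken arbitrarily large. The constant one is optimal in each genus, and the statement fails in genus one. For pseudo-Anosov classes a coefficient of at least one suffices. The corresponding contact $3$-manifolds are therefore Stein fillable, with fillings of unbounded Euler characteristic. These results follow from a theorem valid for any number of boundary components, which extends work of Baykur and Van Horn-Morris, of Dalyan, Korkmaz and Pamuk, and of Baykur, Monden and Van Horn-Morris on boundary multitwists.
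\end{abstract}

\maketitle

\section{Introduction}

A factorization of a surface mapping class into positive Dehn twists gives a Stein filling of the contact $3$-manifold supported by the corresponding open book. When the mapping class is the boundary multitwist, it gives a Lefschetz pencil on a closed symplectic $4$-manifold. In both settings the number of twists determines the Euler characteristic. One would thus like to recognize the mapping classes which have such a factorization, and among them, those for which the number of twists is unbounded.

Write $\Gamma_g^n$ for the mapping class group of the compact oriented surface $\Sigma_g^n$ of genus $g$ with boundary components $\delta_1,\dots,\delta_n$, and put $\Delta=t_{\delta_1}\cdots t_{\delta_n}$. By a \emph{positive factorization} we mean an expression as a product of positive Dehn twists along non-separating curves. Answering a question of Auroux, Smith and Wajnryb, Baykur and Van Horn-Morris \cite{BV} showed that $\Delta\in\Gamma_g^2$ has arbitrarily long positive factorizations for $g\ge 11$, and sketched an extension to $g\geq 8$. Dalyan, Korkmaz and Pamuk \cite{DKP} lowered the bound to $g\ge3$. Baykur, Monden and Van Horn-Morris \cite[Theorems~A and~B]{BMV} then proved that $\Delta\in\Gamma_g^n$ has this property exactly when $n\le 2g-4$. They also proved it, for all $g\ge2$ and $n\ge1$, for the powers $\Delta^k$ with $k\ge2$ and for $\Delta t_a$ with $a$ non-separating.

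These theorems concern particular multitwists. They pass to the product of such a multitwist with further positive twists, but give no information once negative twists are allowed. Our main theorem replaces the factor $t_a$ with any mapping class that moves a single arc to the right. To state it, we regard $\Sigma_g^n$ as the surface $\Sigma_g^1$ with an $(n+1)$-holed sphere attached along its boundary $\delta$, and extend elements of $\Gamma_g^1$ by the identity.

\begin{theorem}\label{main}
Let $g\ge2$ and $n\ge1$. If $\psi\in\Gamma_g^1$ sends at least one properly embedded arc in $\Sigma_g^1$ strictly to the right, then $\Delta\psi$ has arbitrarily long positive factorizations in $\Gamma_g^n$. So does $\Delta^k\, t_\delta^{1-k}\,\psi$ for every $k\ge1$.
\end{theorem}

\noindent The hypothesis says only that $\psi^{-1}$ is not right-veering in the sense of \cite{HKM1}. For instance, if $\psi\ne1$, then it holds for $\psi$ or for $\psi^{-1}$. The results of \cite{BMV} on $\Delta t_a$ and $\Delta^k$ are the cases $\psi=t_a$ and $\psi=t_\delta^{k-1}$.

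For connected boundary the theorem gives a criterion in terms of the fractional Dehn twist coefficient $\tau$.

\begin{theorem}\label{fdtc}
Let $g\ge2$ and $\Phi\in\Gamma_g^1$. If $\tau(\Phi)>1$, or if $\Phi$ is pseudo-Anosov and $\tau(\Phi)\ge1$, then $\Phi$ has arbitrarily long positive factorizations. On the other hand, for each $g\ge 2$ there is a class in $\Gamma_g^1$ with $\tau=1$ which is not a product of positive Dehn twists.
\end{theorem}

\noindent It is elementary that $t_\delta^k\Phi$ has a positive factorization once $k$ is large in terms of a word representing $\Phi$, and criteria for pseudoperiodic classes were given by Portilla Cuadrado \cite{PC}. To our knowledge, no lower bound on $\tau$ alone was known to give even one positive factorization. On the contact side, Honda, Kazez and Mati\'c \cite{HKM2} proved that a pseudo-Anosov open book with connected binding and $\tau\ge1$ supports a perturbation of a taut foliation, which is therefore weakly fillable. For $g\ge2$, Theorem~\ref{fdtc} shows that all these contact structures are Stein fillable, and that each has Stein fillings of arbitrarily large Euler characteristic.

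Finally, for the boundary multitwist in $\Gamma_g^2$ we have the following statement. Its case $\chi=1$ is the theorem of \cite{BV} in the range of \cite{DKP}.

\begin{theorem}\label{pencils}
For each $g\ge3$ there is a subsurface $F\cong\Sigma_{g-2}^2$ of $\Sigma_g^2$ such that $\Delta\chi$ has arbitrarily long positive factorizations for every $\chi$ supported in $F$. Every allowable Lefschetz fibration over the disk with fiber $\Sigma_{g-2}^2$ embeds, preserving fibers, in relatively minimal genus $g$ Lefschetz pencils with two base points and arbitrarily large Euler characteristic.
\end{theorem}

The paper is organized as follows. Section~\ref{Sec:Prelim} recalls the relations we use and the action of $\Gamma_g^1$ on the real line. Theorem~\ref{main} is proved in Section~\ref{Sec:Long}. The proof has an algebraic half, which adapts the conjugation argument of \cite{DKP}, and a geometric half, which shows that an arc can be carried by positive twists to any position far enough to its right. The geometric half is what allows us to treat mapping classes for which no word is given. Section~\ref{Sec:App} contains the proofs of Theorems~\ref{fdtc} and~\ref{pencils} and their consequences. Section~\ref{Sec:Final} discusses the limits of the results.

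\section{Preliminaries}\label{Sec:Prelim}

Mapping classes fix the boundary pointwise and are composed from right to left. The positive twist $t_c$ makes an arc turn right when it reaches $c$. We use \cite{FM} as a general reference, in particular for the change of coordinates principle.

\subsection{Positive factorizations and relations} \

For $\Phi,\Psi\in\Gamma_g^n$ we write $\Phi\succeq\Psi$ if $\Phi\Psi^{-1}$ is a product, possibly empty, of positive twists along non-separating curves. The set of these products is closed under multiplication and conjugation. Hence $\succeq$ is transitive, and $\Phi\succeq\Psi$ implies $A\Phi B\succeq A\Psi B$ for all $A,B$. In particular, erasing positive non-separating twists from a word gives a smaller element. An inequality which holds in a subsurface also holds in the ambient surface, because non-separating curves stay non-separating.

If $a$ and $b$ meet once, then $t_at_b(a)=b$. Let $c_1,\dots,c_r$ be a chain of curves and put $t_i=t_{c_i}$. The \emph{chain relation} says that the boundary multitwist of a regular neighborhood of the chain is $(t_1\cdots t_r)^{r+1}$ for odd $r$, and $(t_1\cdots t_r)^{2r+2}$ for even $r$. The element $(t_1\cdots t_r)^{r+1}$ is the image of the full twist of the braid group. It commutes with each $t_i$ and satisfies
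\begin{equation}\label{fulltwist}
(t_1\cdots t_r)^{r+1}=(t_1\cdots t_{r-1})^{r}\;t_r\cdots t_1\,t_1\cdots t_r ;
\end{equation}
see \cite[Lemma~2.2]{DKP}.

We also use the generalized lantern, or \emph{daisy}, relation \cite{PV,EMV}. In a sphere with boundary components $d,d',\delta_1,\dots,\delta_n$, let $\delta$ be a curve which bounds a pair of pants together with $d$ and $d'$. Then
\begin{equation}\label{daisy}
t_d^{\,n-1}\,t_{d'}\,t_{\delta_1}\cdots t_{\delta_n}=t_\delta\,t_{e_1}\cdots t_{e_n}
\end{equation}
for certain curves $e_i$, where $e_i$ bounds a pair of pants together with $d$ and $\delta_i$.

\subsection{Arcs and the fractional Dehn twist coefficient}\label{Sec:Arcs} \

Let $\Sigma=\Sigma_g^1$, and give its interior $S$ a complete hyperbolic metric with one cusp. Identify the universal cover with the upper half-plane so that $\infty$ lies over the cusp and has stabilizer generated by $z\mapsto z+1$. A diffeomorphism which is the identity near the cusp has a unique lift which is the identity on a horoball at $\infty$. The boundary values of these lifts define the Nielsen--Thurston action of $\Gamma_g^1$ on $\R$ by increasing homeomorphisms. After a reflection if necessary, $t_\delta(z)=z+1$. Thus larger numbers lie further to the right as seen from the cusp.

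An \emph{arc} is a simple geodesic in $S$ which runs from the cusp to the cusp. We call $x\in\R$ an \emph{end} if the vertical line over $x$ is a lift of an arc, and we denote this arc by $\gamma_x$. The end is \emph{non-separating} if $\gamma_x$ is. The ends of $\gamma_x$ form two cosets of $\Z$, one for each orientation. Let $x^*$ be the first of them after $x$. Then
\[
x<x^*<x+1=(x^*)^*,\qquad \Phi(x^*)=\Phi(x)^*\quad\text{for }\Phi\in\Gamma_g^1 .
\]
For $x<y\le x+1$, the \emph{sector} $(x,y)$ is the part of a small neighborhood of the cusp covered by the vertical strip over this interval. Two arcs are \emph{compatible} if they are disjoint or equal. We will construct arcs topologically and then straighten them. Straightening does not increase intersection numbers. For disjoint essential arcs it preserves the order of the lifted ends, except that ends of parallel arcs merge.

A class with a representative fixing $\gamma_x$ pointwise fixes $x$. Conversely, a class fixing $x$ preserves the oriented arc $\gamma_x$ up to isotopy, so it has such a representative after multiplication by a power of $t_\delta$, and that power must be zero. Thus \emph{the stabilizer of $x$ consists of the classes supported in the complement of $\gamma_x$}. A class $\Phi$ is \emph{right-veering} if $\Phi(z)\ge z$ for every end $z$, and products of positive twists are right-veering \cite{HKM1}. The hypothesis of Theorem~\ref{main} is that $\psi(z)>z$ for some end $z$.

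The \emph{fractional Dehn twist coefficient} is the translation number
\[
\tau(\Phi)=\lim_{k\to\infty}\frac{\Phi^k(z)-z}{k},
\]
which is independent of $z\in\R$. See \cite[Section~4]{IK} for the agreement with the definition in \cite{HKM1}. We have $\tau(\Phi^k)=k\,\tau(\Phi)$ and $\tau(t_\delta\Phi)=\tau(\Phi)+1$. If $\tau(\Phi)>0$, then $\Phi(z)>z$ for all $z$. We call $\Phi$ pseudo-Anosov if it is freely isotopic to a pseudo-Anosov map. In that case $\tau(\Phi)\in\frac1r\Z$, where $r$ is the number of prongs at the boundary.

\begin{theorem}[Honda--Kazez--Mati\'c {\cite[Proposition~3.1]{HKM1}}]\label{HKM}
A pseudo-Anosov class $\Phi\in\Gamma_g^1$ is right-veering if and only if $\tau(\Phi)>0$.
\end{theorem}

\subsection{Lefschetz pencils and Stein fillings} \

A product of positive twists in $\Gamma_g^n$ prescribes a Lefschetz fibration over the disk with fiber $\Sigma_g^n$. The fibration is \emph{allowable} if all the twist curves are homologically non-trivial.

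\begin{theorem}[Loi--Piergallini \cite{LP}, Akbulut--Ozbagci \cite{AO}]\label{PALF}
The total space of an allowable Lefschetz fibration over the disk is a Stein filling of the contact structure supported by its boundary open book.
\end{theorem}

\noindent If there are $\ell$ twists, this filling has Euler characteristic $2-2g-n+\ell$. A positive factorization of $\Delta$ of length $\ell$ also prescribes a relatively minimal genus $g$ Lefschetz pencil with $n$ base points, on a closed symplectic $4$-manifold of Euler characteristic $4-4g-n+\ell$. The next result is needed only for the last assertion of Theorem~\ref{fdtc}.

\begin{theorem}[Baykur--Monden--Van Horn-Morris {\cite[Theorem~A]{BMV}}]\label{BMV}
If $g\ge2$ and $n>4g+4$, then $\Delta\in\Gamma_g^n$ has no positive factorization.
\end{theorem}

\section{Arbitrarily long positive factorizations}\label{Sec:Long}

Throughout this section $\Sigma=\Sigma_g^1$ with $g\ge2$. For a non-separating arc $\gamma$, let $\Sigma_\gamma\cong\Sigma_{g-1}^2$ be the complement of a regular neighborhood of $\partial\Sigma\cup\gamma$. Its boundary curves $d,d'$ are non-separating in $\Sigma$, and together with $\delta$ they bound a pair of pants. Put
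\[
Z=Z_\gamma=t_d\,t_{d'} .
\]
A closed curve is \emph{dual} to $\gamma$ if, up to isotopy, it meets $\gamma$ transversely in one point. Dual curves are non-separating. The proof of Theorem~\ref{main} has the following steps.

\begin{itemize}
\item In Section~\ref{Sec:Absorb} we show that $t_\delta t_c\succeq Z^N$ for all $N$ when $c$ is dual to $\gamma$. Thus the fixed element $t_\delta t_c$ compensates for any mapping class which fixes $\gamma$.
\item In Section~\ref{Sec:Between} we join any two ends by an increasing sequence of small steps, and find a non-separating arc inside each step.
\item In Section~\ref{Sec:Move} we pass from each of these arcs to the next by positive twists.
\item In Section~\ref{Sec:Complete} we use this to write $\psi=Wt_c\chi$, where $W\succeq1$ and $\chi$ fixes an arc to which $c$ is dual. We then add boundary components with the daisy relation.
\end{itemize}

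\subsection{Absorbing the stabilizer of an arc}\label{Sec:Absorb} \

\begin{lemma}\label{Zfacts}
Let $\gamma$ be a non-separating arc.
\begin{enumerate}
\item If $a$ is a non-separating curve of $\Sigma_\gamma$, then $Z\succeq t_a^4$.
\item If $\chi$ is supported in $\Sigma_\gamma$, then $Z^k\chi\succeq1$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Sigma_\gamma$ as a regular neighborhood of a chain $c_1,\dots,c_{2g-1}$ with $c_1=a$. The word $Z=(t_1\cdots t_{2g-1})^{2g}$ contains the letter $t_1$ at least four times, which gives (1).

As $\Sigma_\gamma$ has positive genus, its mapping class group is generated by twists $t_b$ with $b$ non-separating in $\Sigma_\gamma$ or $b\in\{d,d'\}$ \cite[Chapter~4]{FM}. All these curves are non-separating in $\Sigma$, and $Zt_b^{\pm1}\succeq1$ for each of them, by (1) or by the definition of $Z$. Since $Z$ commutes with every $t_b$, assertion (2) holds once $k$ is at least the length of a word representing $\chi$.
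\end{proof}

The next proof follows the conjugation argument of Dalyan, Korkmaz and Pamuk \cite[Proposition~2.4]{DKP}, which builds on a commutator relation of Baykur, Korkmaz and Monden \cite{BKM}. They apply it to the boundary of a two-holed torus, and for $g=2$ the proposition is implicit in \cite{DKP}. We need it for the whole complement of an arc.

\begin{proposition}\label{absorb}
If $c$ is dual to the non-separating arc $\gamma$, then $t_\delta t_c\succeq Z^N$ for every $N\ge0$.
\end{proposition}

\begin{proof}
The curve $c$ meets $\Sigma_\gamma$ in an arc from $d$ to $d'$. By a change of coordinates there is a chain $c_1,\dots,c_{2g}$ with regular neighborhood $\Sigma$ such that $c_{2g}=c$ and $\Sigma_\gamma$ is a regular neighborhood of $c_1,\dots,c_{2g-1}$. Put
\[
a=c_{2g-1},\qquad \iota=(t_1\cdots t_{2g})^{2g+1},\qquad s=t_ct_dt_at_c,\qquad R=\iota s .
\]
Then $R\succeq1$ and $\iota^2=t_\delta$. By \eqref{fulltwist} and the chain relation,
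\[
t_c\,\iota=t_c\;t_dt_{d'}\;t_ct_at_{2g-2}\cdots t_1\,t_1\cdots t_{2g-2}t_at_c\;\succeq\;t_ct_dt_at_c=s .
\]
Since $\iota$ commutes with $t_c$, we obtain $t_\delta t_c=\iota\,(t_c\iota)\succeq R$.

Next we follow the curves $a$ and $d$ under $R$. They are disjoint and each meets $c$ once, so $s(a)=t_ct_d(c)=d$ and $s(d)=t_ct_a(c)=a$. The class $\iota$ is freely isotopic to the hyperelliptic involution. It preserves each $c_i$, and hence $\Sigma_\gamma$, and it acts as $-1$ on $H_1(\Sigma)$. With the boundary orientations from $\Sigma_\gamma$ we have $[d]=-[d']\ne0$, so $\iota$ exchanges $d$ and $d'$. Therefore
\[
R(d)=a,\qquad R(a)=d' .
\]
For $f=t_d^{2N}t_a^{-2N}$ this gives $RfR^{-1}=t_a^{2N}t_{d'}^{-2N}$. The curves $a,d,d'$ are disjoint, so
\[
f^{-1}Rf=f^{-1}(RfR^{-1})R=Z^{-2N}\,t_a^{4N}\,R .
\]
The left side is a conjugate of $R$ and so is $\succeq1$. By Lemma~\ref{Zfacts}(1),
\[
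t_\delta t_c\succeq R\succeq Z^{2N}t_a^{-4N}=Z^N(Zt_a^{-4})^N\succeq Z^N. \qedhere
\]
\end{proof}

\subsection{Interpolating between two ends}\label{Sec:Between} \

We call two ends $z<z'$ \emph{adjacent} if $\gamma_z$ and $\gamma_{z'}$ are compatible and neither arc has an end in the open interval $(z,z')$. The first lemma is a version of a lemma of Honda, Kazez and Mati\'c \cite[Section~5]{HKM1}. We include a proof by the usual surgery on arcs, as in \cite{HPW}.

\begin{lemma}\label{steps}
For any two ends $z<z'$ there is a sequence of ends $z=z_0<z_1<\dots<z_k=z'$ in which consecutive terms are adjacent.
\end{lemma}

\begin{proof}
We use induction on the number $I$ of crossings of $\gamma_z$ and $\gamma_{z'}$. If $I=0$, list in order all the ends of these two arcs which lie in $[z,z']$.

If $I>0$, descend the vertical line over $z'$ until it first meets a lift of $\gamma_z$. This lift is a semicircle with endpoints $u<z'<v$. It does not cross the vertical line over $z$, because $\gamma_z$ is simple, and so $z\le u$. Continue from the crossing point along the semicircle to $u$. The resulting path projects to an initial segment of $\gamma_{z'}$, whose interior misses $\gamma_z$, followed by a ray in $\gamma_z$. This projection is embedded, and it is essential because $u\neq\infty$. Hence $u$ is an end.

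Push the projected path slightly to the inner side of its corner. It then misses $\gamma_z$ and crosses $\gamma_{z'}$ at most $I-1$ times. So $\gamma_u$ is compatible with $\gamma_z$ and crosses $\gamma_{z'}$ fewer than $I$ times. In particular $u\ne z$. Now apply the induction hypothesis to $z<u$ and to $u<z'$.
\end{proof}

\begin{lemma}\label{gap}
If $z<z'$ are adjacent, there is a non-separating end $y$ with $z\le y<y^*\le z'$ such that $\gamma_y$ is compatible with both $\gamma_z$ and $\gamma_{z'}$.
\end{lemma}

\begin{proof}
Let $U$ be the component of $S\setminus(\gamma_z\cup\gamma_{z'})$ containing the sector $(z,z')$. Suppose that $U$ is simply connected. It is then an ideal polygon with three or four sides. If it has four, it is the only component, so $S$ has Euler characteristic $-1$, contrary to $g\ge2$. If it has three, two of them are glued to each other. Their common vertex is then a cusp into which that arc runs only once. This is impossible, since $S$ has a single cusp.

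So $U$ contains a simple closed curve which does not bound a disk in $U$. If this curve separates $S$, the side away from the cusp misses both arcs. That side therefore lies in $U$, and it has positive genus. In either case $U$ contains a curve $b$ which is non-separating in $S$.

Join $b$ to the cusp by an embedded ray in $U$ which meets $b$ only at its initial point and leaves through the sector $(z,z')$. The boundary of a regular neighborhood of $b$ and this ray contains a topological arc. This arc is non-separating, lies in $U$, and has both of its ends in the sector $(z,z')$. Straightening it gives $\gamma_y$.
\end{proof}

\subsection{Moving arcs by positive twists}\label{Sec:Move} \

For non-separating ends $x$ and $y$, write $x\to y$ if
\[
y=W\,t_c\,(x)\qquad\text{for some $W\succeq1$ and some curve $c$ dual to $\gamma_x$.}
\]
This relation is transitive. We start with the case of a single twist.

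\begin{lemma}\label{onetwist}
If $\gamma_x$ and $\gamma_y$ are disjoint and $x<y<x^*<y^*<x+1$, then $y=t_c(x)$ for a curve $c$ dual to $\gamma_x$.
\end{lemma}

\begin{proof}
Fill in the cusp with a marked point. The two arcs become loops which cross once, at that point. We can therefore identify a regular neighborhood of their union with $\R^2/\Z^2$ minus a small disk about $(\frac12,\frac12)$, so that the marked point is the origin, the end $x$ leaves it in the direction $(1,0)$, and the end $y$ leaves it in the direction $(0,-1)$. Let $c$ be the closed curve of slope one through $(\frac12,0)$. The twist $t_c$ carries $\gamma_x$ to the broken line with vertices
\[
(0,0),\quad(\tfrac12,0),\quad(-\tfrac12,-1),\quad(0,-1).
\]
This straightens to the segment from $(0,0)$ to $(0,-1)$ without passing over a hole or a marked point. Meanwhile its initial direction makes a quarter turn to the right. Hence $t_c(x)=y$.
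\end{proof}

The main step is to carry an arc from one side of another arc to the opposite side. The initial and final arcs may cross each other any number of times.

\begin{lemma}\label{cross}
Let $z$ be an end, and let $x,y$ be non-separating ends such that $\gamma_x$ and $\gamma_y$ are each compatible with $\gamma_z$ and
\begin{equation}\label{order}
z^*-1\le x<x^*\le z\le y<y^*\le z^* .
\end{equation}
Then $x\to y$.
\end{lemma}

\begin{proof}
If $\gamma_z$ separates, then $\gamma_x$ and $\gamma_y$ lie on opposite sides of it and are disjoint. Since $y^*\le z^*\le x+1$, the hypotheses still hold with $z$ replaced by $x^*$. So we may assume that $\gamma=\gamma_z$ is non-separating.

Call $(z^*-1,z)$ the left sector and $(z,z^*)$ the right sector. Each of them meets just one side of $\gamma$, which we call the left or right side accordingly. Label the boundary curves of $\Sigma_\gamma$ so that $d$ runs along the left side and $d'$ along the right side. Represent $\gamma_x$ by a topological arc $\alpha$ which is disjoint from $\gamma$ and has both ends in the left sector. If $\gamma_x=\gamma$, this means pushing $\gamma$ off to its left side.

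We claim that the part of the left sector between the two ends of $\alpha$ lies in the same component of $S\setminus(\alpha\cup\gamma)$ as the right sector. This is clear if $\alpha$ does not separate $S\setminus\gamma$. Otherwise there are two components. One contains the part between the ends of $\alpha$, and the other abuts the left side of $\gamma$. If the second also abutted the right side of $\gamma$, the first would be bounded by $\alpha$ alone, whereas $\alpha$ is non-separating in $S$. This proves the claim.

Hence there is a topological arc $\mu$, disjoint from $\alpha\cup\gamma$, which starts between the ends of $\alpha$ and finishes in the right sector. Its ends alternate with those of $\alpha$ and with those of $\gamma$, so it is essential and parallel to neither. It straightens to an arc $\gamma_p$ with
\[
x<p<x^*\le z<p^*<z^*\le x+1 .
\]
By Lemma~\ref{onetwist}, $p=t_c(x)$ for a curve $c$ dual to $\gamma_x$. The same construction on the other side of $\gamma$ gives an arc $\gamma_q$, disjoint from $\gamma$ and $\gamma_y$, with
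\[
z^*-1<q<z\le y<q^*<y^*\le z^*<q+1 .
\]
By Lemma~\ref{onetwist} again, $y=t_e(q)$ for a non-separating curve $e$.

Both $\gamma_p$ and $\gamma_q$ join the two boundary components of the surface obtained by cutting $\Sigma$ along $\gamma$. By a change of coordinates, some $\chi$ supported in $\Sigma_\gamma$ takes $\gamma_p$ to $\gamma_q$. This $\chi$ preserves the interval $(z^*-1,z)$, in which $p$ is the only end of $\gamma_p$ and $q$ is the only end of $\gamma_q$. So $\chi(p)=q$, and
\[
y=t_e\,\chi\,t_c\,(x).
\]

It remains to make the middle factor positive. The curve $d'$ can be isotoped off $\alpha$, so $t_{d'}$ fixes $x$. In the same way $t_d$ fixes $y$. Since $t_{d'}$ commutes with $\chi$, for every $k$ we have
\[
y=t_d^k\,t_e\,\chi\,t_c\,t_{d'}^k\,(x)
=\bigl(t_d^k\,t_e\,t_d^{-k}\bigr)\,\bigl(Z^k\chi\bigr)\,\bigl(t_{d'}^{-k}\,t_c\,t_{d'}^k\bigr)\,(x).
\]
The first factor is a positive non-separating twist. The second is $\succeq1$ for large $k$ by Lemma~\ref{Zfacts}(2). The third is the twist along $t_{d'}^{-k}(c)$, which is again dual to $\gamma_x$. Thus $x\to y$.
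\end{proof}

\begin{proposition}\label{move}
If $x$ and $y$ are non-separating ends with $x^*\le y$, then $x\to y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{steps} there are ends $x^*=z_0<\dots<z_k=y$ with consecutive terms adjacent, where $k=0$ if $x^*=y$. For $1\le i\le k$, Lemma~\ref{gap} gives a non-separating end $y_i$ with
\[
z_{i-1}\le y_i<y_i^*\le z_i ,
\]
whose arc is compatible with $\gamma_{z_{i-1}}$ and $\gamma_{z_i}$. Put $y_0=x$ and $y_{k+1}=y$.

We check that Lemma~\ref{cross} applies to $y_i$, $z_i$ and $y_{i+1}$ for $0\le i\le k$. The compatibility conditions and the inner inequalities of \eqref{order} hold by construction. For the outer inequalities, adjacency gives $z_i^*-1\le z_{i-1}\le y_i$ when $i\ge1$, and $y_{i+1}^*\le z_{i+1}\le z_i^*$ when $i<k$. In the remaining cases we have the equalities $z_0^*-1=y_0$ and $y_{k+1}^*=z_k^*$. Hence $y_0\to y_1\to\dots\to y_{k+1}$.
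\end{proof}

\noindent Proposition~\ref{move} is analogous to the curve diagram proof in \cite{FGRRW} that a braid which moves the first arc to the right has a $\sigma_1$-positive word. Here both ends of the arc lie on the boundary, and positive twists must move both of them to the right.

\subsection{Completing the proof of Theorem~\ref{main}}\label{Sec:Complete} \

\begin{theorem}\label{core}
Let $\psi\in\Gamma_g^1$ satisfy $\psi(z)>z$ for some end $z$. Then there is a non-separating arc $\gamma$ such that $t_\delta\psi\succeq Z_\gamma^N$ for every $N\ge0$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{steps} to $z<\psi(z)$, and then Lemma~\ref{gap} to the first step of the resulting sequence. This gives a non-separating end $x$ with $z\le x<x^*\le\psi(z)$. As $\psi$ is increasing, $x^*\le\psi(x)$. Put $\gamma=\gamma_x$. By Proposition~\ref{move}, $\psi(x)=Wt_c(x)$ with $W\succeq1$ and $c$ dual to $\gamma$. Therefore $\psi=Wt_c\chi$, where $\chi$ fixes $x$ and so is supported in $\Sigma_\gamma$. Choose $k\ge 0$ with $Z^k\chi\succeq1$. By Proposition~\ref{absorb},
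\[
t_\delta\psi=W\,t_\delta t_c\,\chi\;\succeq\; t_\delta t_c\,\chi\;\succeq\; Z^{N+k}\chi\;\succeq\; Z^N. \qedhere
\]
\end{proof}

Lantern substitutions are a standard way of adding boundary components, used for instance in \cite{DKP,BMV}. In our notation they give the following.

\begin{lemma}\label{split}
For every non-separating arc $\gamma$ in $\Sigma$ and every $n\ge1$, we have
\[
\Delta\;\succeq\; t_d^{\,1-n}\,t_{d'}^{-1}\,t_\delta\;\succeq\; Z^{-n}\,t_\delta\qquad\text{in }\Gamma_g^n .
\]
\end{lemma}

\begin{proof}
The complement of $\Sigma_\gamma$ in $\Sigma_g^n$ is a sphere with boundary $d,d',\delta_1,\dots,\delta_n$, so \eqref{daisy} applies. Each $e_i$ separates $d$ from $d'$ in this sphere. Since $\Sigma_\gamma$ connects $d$ to $d'$, each $e_i$ is non-separating in $\Sigma_g^n$. Erasing the twists $t_{e_i}$ gives the first inequality. The second holds because $d$ and $d'$ are non-separating.
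\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\gamma$ be the arc given by Theorem~\ref{core}, and let $k\ge1$. By Lemma~\ref{split}, $\Delta^k\succeq Z^{-kn}t_\delta^k$. So for every $N\ge0$,
\[
\Delta^k\,t_\delta^{1-k}\,\psi\;\succeq\; Z^{-kn}\,t_\delta\psi\;\succeq\; Z^{-kn}Z^{kn+N}=(t_dt_{d'})^N .
\]
Hence $\Delta^kt_\delta^{1-k}\psi$ has a positive factorization of length at least $2N$.
\end{proof}

\section{Applications to symplectic and contact topology}\label{Sec:App}

We first prove the two remaining theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{fdtc}]
Put $\psi=t_\delta^{-1}\Phi$. If $\tau(\Phi)>1$, then $\tau(\psi)>0$ and $\psi$ moves every end to the right. If $\Phi$ is pseudo-Anosov and $\tau(\Phi)=1$, then $\psi^{-1}$ is pseudo-Anosov with $\tau(\psi^{-1})=0$, so it is not right-veering by Theorem~\ref{HKM}. In both cases Theorem~\ref{main} with $n=1$ applies to $\Phi=t_\delta\psi$.

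For the last assertion, take a non-separating arc $\gamma$, with $d,d'$ as before, and put
\[
\Phi_0=t_d^{-(4g+4)}\,t_{d'}^{-1}\,t_\delta .
\]
The twists $t_d$ and $t_{d'}$ fix the ends of $\gamma$, so $\tau(\Phi_0)=1$. Suppose that $\Phi_0$ is a product of positive twists. By the chain relation, a positive twist along a separating curve in $\Sigma_g^1$ is a product of positive non-separating twists, so $\Phi_0\succeq1$. Lemma~\ref{split} with $n=4g+5$ then gives $\Delta\succeq\Phi_0\succeq1$ in $\Gamma_g^{4g+5}$. This contradicts Theorem~\ref{BMV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pencils}]
Write $\Sigma_g^2$ as a regular neighborhood of a chain $c_1,\dots,c_{2g+1}$. Let $F\subset\Sigma'\subset\Sigma''$ be regular neighborhoods of its first $2g-3$, $2g-2$ and $2g-1$ curves. Then $\Sigma'\cong\Sigma_{g-1}^1$, and $\Sigma''\cong\Sigma_{g-1}^2$ is obtained by attaching a pair of pants along $\delta'=\partial\Sigma'$. Moreover $F=\Sigma'_\gamma$ for an arc $\gamma$ in $\Sigma'$ to which $c=c_{2g-2}$ is dual.

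Let $Z$ and $\Delta''$ be the boundary multitwists of $F$ and $\Sigma''$. Since $g-1\ge2$, Lemma~\ref{split} applies in $\Sigma''$ and Proposition~\ref{absorb} applies in $\Sigma'$. After erasing letters from the chain relation, we get for every $N\geq 0$
\[
\Delta=(t_1\cdots t_{2g+1})^{2g+2}\succeq(t_1\cdots t_{2g-1})^{2g}\,t_c=\Delta''t_c\succeq Z^{-2}\,t_{\delta'}t_c\succeq Z^N .
\]
By Lemma~\ref{Zfacts}(2), it follows that $\Delta\chi\succeq Z^N$ for every $N$ and every $\chi$ supported in $F$. This proves the first assertion.

Now let $V$ be the monodromy word of an allowable Lefschetz fibration with fiber $F$. Each of its curves either does not separate $F$ or separates the two boundary components of $F$. In both cases it is non-separating in $\Sigma_g^2$. Appending $V$ to long positive factorizations of $\Delta V^{-1}$ gives long positive factorizations of $\Delta$. In the associated pencils, take a disk in the base containing just the critical values that come from $V$. The product of $F$ with this disk, together with the corresponding Lefschetz handles, is the given fibration.
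\end{proof}

Theorems~\ref{fdtc} and~\ref{PALF} together give the following.

\begin{corollary}\label{stein}
Let $(Y,\xi)$ be supported by an open book with connected binding, page genus $g\ge2$ and monodromy $\Phi$. Suppose that $\tau(\Phi)>1$, or that $\Phi$ is pseudo-Anosov and $\tau(\Phi)\ge1$. Then $(Y,\xi)$ is Stein fillable, and the Euler characteristics of its Stein fillings are unbounded.
\end{corollary}

A right-veering class need not be a product of positive twists \cite{HKM1}. For pseudo-Anosov classes the difference disappears after taking a power which depends only on the genus.

\begin{corollary}\label{powers}
Let $g\ge2$ and let $\Phi\in\Gamma_g^1$ be pseudo-Anosov. Then $\Phi$ is right-veering if and only if $\Phi^{4g-2}$ is a product of positive Dehn twists. In that case $\Phi^k$ has arbitrarily long positive factorizations for every $k\ge4g-2$.
\end{corollary}

\begin{proof}
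By the Euler--Poincar\'e formula, there are at most $4g-2$ prongs at the boundary. If $\Phi$ is right-veering, Theorem~\ref{HKM} therefore gives $\tau(\Phi)\ge1/(4g-2)$, and Theorem~\ref{fdtc} applies to $\Phi^k$ for $k\ge4g-2$. Conversely, if $\Phi^{4g-2}$ is a product of positive twists, it is right-veering. Then $\tau(\Phi)>0$ by Theorem~\ref{HKM}, and $\Phi$ is right-veering.
\end{proof}

Baykur and Van Horn-Morris \cite[Section~4]{BV} define the boundary twisting $\bt(\Phi)$ of $\Phi\in\Gamma_g^1$ as the supremum of the integers $k$ for which $t_\delta^{-k}\Phi$ is a product of positive twists. The fractional Dehn twist coefficient determines it up to an error of two.

\begin{corollary}\label{bt}
For $g\ge2$ and every $\Phi\in\Gamma_g^1$,
\[
\tau(\Phi)-2\;\le\;\bt(\Phi)\;\le\;\tau(\Phi).
\]
Both bounds are attained in every genus $g\geq 2$.
\end{corollary}

\begin{proof}
Products of positive twists have $\tau\ge0$, which gives the upper bound. For $k=\lceil\tau(\Phi)\rceil-2$ we have $\tau(t_\delta^{-k}\Phi)>1$, so Theorem~\ref{fdtc} gives the lower bound. The identity attains the upper bound. The class $\Phi_0$ above has $\tau(\Phi_0)=1$, and $\bt(\Phi_0)<0$ because it is not a product of positive twists. So it attains the lower bound.
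\end{proof}

\section{Final remarks}\label{Sec:Final}

We close with the cases that our theorems do not cover.

\smallskip
\noindent\textbf{Genus one.} No bound on $\tau$ suffices in $\Gamma_1^1$. There is a homomorphism $\Gamma_1^1\to\Z$ which takes every non-separating twist $t_a$ to $1$ and $t_\delta$ to $12$. The class $t_\delta^k\,t_a^{-12k-1}$ has $\tau=k$ and negative image, so it is not a product of positive twists.

\smallskip
\noindent\textbf{Disconnected binding.} The direct analogue of Theorem~\ref{fdtc} is false for $n\ge2$, because of the capping phenomenon found by Baldwin and Etnyre \cite{BE}. The class $\Delta^kt_\delta^{-k-1}\in\Gamma_g^n$ has coefficient $k$ at every boundary component. Capping off all components but one turns it into $t_\delta^{-1}$, so it is not a product of positive twists. Theorem~\ref{main} holds for every $n$, but it requires $\psi$ to be supported in $\Sigma_g^1$. We do not know whether a general class in $\Gamma_g^n$, $g\geq 2$, has a positive factorization when its coefficients, and those of all the classes obtained from it by capping, are large enough.

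\smallskip
\noindent\textbf{At and below the threshold.} Among the classes in $\Gamma_g^1$ with $\tau\ge1$, Theorem~\ref{main} leaves out only those of the form $t_\delta\eta^{-1}$ with $\eta$ right-veering and $\tau(\eta)=0$. All three possible behaviors occur there. The class $\Phi_0$ has no positive factorization. The class $t_\delta$ has positive factorizations of bounded length for $g=2$ and of unbounded length for $g\ge3$ \cite{BMV}. We have not classified these remaining classes. Also, $\Phi_0$ is reducible, so our results leave open whether the threshold can be lowered for pseudo-Anosov classes.

\end{document}
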